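\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\bg}{\bar\gamma}
\newcommand{\bn}{\bar\nu}
\newcommand{\bt}{\bar\tau}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Reeb Orbits and Rigidity Theorems for Complete Sasakian Manifolds\footnote{Key words: Sasakian manifold, Reeb flow, CR Yamabe constant, pseudo-Einstein manifold, Chern-Moser tensor}
\footnote{2020 Mathematics Subject Classification. Primary: 32V05. Secondary: 53C24, 53C25}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The curvature of a Sasakian manifold is invariant under the Reeb flow, so it can be integrable only if it vanishes along every unbounded orbit. Combining this remark with volume comparison, we give a short proof of the $L^{n+1}$ rigidity theorems of Dong, Lin and Ren for complete noncompact Sasakian manifolds with constant nonnegative pseudo-Hermitian scalar curvature. The proof never differentiates the curvature, and it replaces their pinching conditions by mere finiteness of the norms. Their other pinching theorems are recovered, with the same constants, by a shortened form of their method.
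\end{abstract}

\section{Introduction}

The Webster curvature of a pseudo-Hermitian manifold of dimension $2n+1\ge5$ is made of three pieces: the Chern-Moser tensor $C$, the traceless pseudo-Hermitian Ricci tensor $E$ and the pseudo-Hermitian scalar curvature $\rho$. A Sasakian manifold is pseudo-Einstein when $E=0$, and a Sasakian space form when $C=0$ as well. By analogy with Riemannian gap theorems (cf.\ \cite{HV,PRS}), one expects that for constant $\rho$ these tensors cannot be small without being zero.

In 2014, Y. Dong, H. Lin and Y. Ren \cite{DLR} confirmed this in a series of theorems, chiefly for complete noncompact manifolds with positive CR Yamabe constant $\lambda(M)$. Their basic result (Theorem 4.6 there) says that if $\rho=0$ and
$$
\frac1{\sqrt2}\|C\|_{L^{n+1}}+\|E\|_{L^{n+1}}<\frac{2n^2+2}{(n+1)^{5/2}}\sqrt{\frac{n+2}{2n^2+4n+3}}\;\lambda(M),
$$
then $E=0$. Their Theorem 4.5 allows other constants under a growth condition on $E$, Theorem 4.9 excludes noncompact manifolds with $\rho>0$, and Theorems 5.3 and 5.4 go on to prove $C=0$ and to characterize the Heisenberg group. No single statement in \cite{DLR} is labelled as the main one, and we regard these five as the main theorem. The proofs rest on Weitzenb\"ock formulas for $E$ and $C$, two refined Kato inequalities, algebraic estimates of the cubic curvature terms and a step of Moser's iteration.

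We show that the main theorem needs none of these tools. If $E$ is nonzero and lies in $L^{n+1}$, then some Reeb orbit is bounded. The distance from its closure obeys the Riccati inequality of a space of dimension $2n$, whereas $\lambda(M)>0$ forces the volume growth of a space of dimension $2n+2$. These are incompatible. The results are the following.
\begin{enumerate}
\item Let $M$ be complete and noncompact, with $\lambda(M)>0$ and constant $\rho\ge0$. If $\|E\|_{L^{n+1}}$ is \emph{finite}, then $\rho=0$ and $E=0$. If also $\|C\|_{L^q}$ is finite for some $q<\infty$, then $C=0$ (Sections \ref{s3} and \ref{s4}).
\item The other pinching theorems of \cite{DLR}, which concern $\rho<0$, compact manifolds or pointwise bounds, follow from a single statement (Section \ref{s5}). Here we keep the method of \cite{DLR} and only shorten its algebra. The first item does not depend on this section.
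\end{enumerate}

The ingredients of Section \ref{s3} have well-known sources. Integrating the Riccati inequality against a power of the mean curvature is due to S. Gallot \cite{Ga} and to P. Petersen and G. Wei \cite{PW}; see also \cite{Ca2}, and E. Aubry \cite{Au} for positive curvature. That a Sobolev inequality bounds volumes from below goes back to Y. Wang, G. Carron and K. Akutagawa (cf.\ \cite{Ak,Ca1,WWZ}). The two resulting volume bounds appear side by side, for Riemannian manifolds, in \cite{WWZ}. The alternative between proper Reeb flows and flows with compact closure, and the distance from a compact orbit closure, are used by S.-C. Chang, C. Lin and H. Qiu \cite[Lemma 3.2]{CLQ} for solitons; see \cite{Be} in dimension three. We have not seen these ideas applied to the present rigidity problem.

\section{Pseudo-Hermitian Geometry}

We use the normalizations of \cite{DLR}; the facts recalled here can be found in \cite{BG,DT}. Throughout, $(M,HM,J_b,\theta)$ is a connected Sasakian manifold of dimension $2n+1\ge5$ whose Webster metric $g_\theta=\la\cdot,\cdot\ra$ is complete. Distances and balls $B(x,s)$ refer to $g_\theta$. Integrals refer to $\theta\wedge(d\theta)^n$, a constant multiple of the Riemannian volume.

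The Reeb field $T$ is a unit Killing field orthogonal to $HM$. The Levi-Civita connection $D$ satisfies $D_XT=J_bX$, where $J_bT=0$. The Reeb flow $\phi_t$ preserves the whole structure, and hence the functions $|E|$ and $|C|$. In a unitary frame of $T_{1,0}M$, the pseudo-Hermitian Ricci tensor is $R_{\alpha\bb}=E_{\alpha\bb}+\frac\rho n\delta_{\alpha\bb}$ and the Webster curvature is
\begin{align}
R_{\alpha\bb\mu\bn}={}&C_{\alpha\bb\mu\bn}+\frac{E_{\alpha\bb}\delta_{\mu\bn}+E_{\mu\bb}\delta_{\alpha\bn}+E_{\mu\bn}\delta_{\alpha\bb}+E_{\alpha\bn}\delta_{\mu\bb}}{n+2}\nonumber\\
&+\frac{\rho}{n(n+1)}(\delta_{\alpha\bb}\delta_{\mu\bn}+\delta_{\mu\bb}\delta_{\alpha\bn}),\label{dec}
\end{align}
with $E$ and $C$ traceless. The norms are $|E|^2=2\sum|E_{\alpha\bb}|^2$ and $|C|^2=4\sum|C_{\alpha\bb\mu\bn}|^2$. If $E=0$, the contracted Bianchi identity makes $\rho$ constant. The Riemannian Ricci tensor is given by
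\begin{equation}\label{ric}
Ric^\theta_{\alpha\bb}=R_{\alpha\bb}-2\delta_{\alpha\bb},\qquad Ric^\theta_{\alpha\beta}=Ric^\theta_{\alpha0}=0,\qquad Ric^\theta_{00}=2n .
\end{equation}

\begin{lem}[\cite{HS}]\label{myers}
If $R_{\alpha\bb}\ge c\,\delta_{\alpha\bb}$ for a constant $c>0$, then $M$ is compact.
\end{lem}

\begin{proof}
Replacing $\theta$ by $\epsilon\theta$ keeps the metric complete and divides the eigenvalues of $R_{\alpha\bb}$ by $\epsilon$. For small $\epsilon$, Myers' theorem applies by \eqref{ric}.
\end{proof}

\begin{lem}[\cite{Ta}]\label{tanno}
Suppose that $M$ is simply connected and $E=C=0$. Then $M$ is D-homothetic (that is, isomorphic after multiplying $\theta$ by a constant) to the Heisenberg group if $\rho=0$, and to $S^{2n+1}$ if $\rho>0$.
\end{lem}

Put $p=2+\frac2n$ and let $\nabla_b$ be the horizontal gradient. The CR Yamabe constant \cite{JL} is the largest number $\lambda(M)$ such that
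\begin{equation}\label{sob}
\lambda(M)\Big(\int_M|\varphi|^{p}\Big)^{\frac n{n+1}}\le\int_M\big(p\,|\nabla_b\varphi|^2+\rho\,\varphi^2\big)
\end{equation}
for all $\varphi\in C_c^\infty(M)$. By approximation, \eqref{sob} holds for compactly supported Lipschitz functions.

\section{A general theorem on Reeb orbits}\label{s3}

The aim of this section is Proposition \ref{orbit}, which rules out bounded Reeb orbits. We first explain why that is enough.

\begin{lem}\label{inv}
Let $f$ be a continuous function invariant under the Reeb flow, with $\int_M|f|^q<\infty$ for some $0<q<\infty$. If the orbit of $x$ is unbounded, then $f(x)=0$.
\end{lem}

\begin{proof}
Infinitely many of the balls $B(\phi_t(x),1)$ are pairwise disjoint, and $|f|^q$ has the same integral over each of them. This integral must be zero.
\end{proof}

Next we bound volumes from below.

\begin{lem}\label{lower}
Suppose that $\rho\ge0$ is constant and $\lambda(M)>0$. There is $c_0>0$ such that $\mathrm{Vol}\,B(x,s)\ge c_0s^{2n+2}$ for all $x\in M$ and all $s>0$ with $\rho s^2\le1$.
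\end{lem}

\begin{proof}
Set $v(s)=s^{-2n-2}\,\mathrm{Vol}\,B(x,s)$. Apply \eqref{sob} to a function $0\le\varphi\le1$ which equals $1$ on $B(x,s/2)$, vanishes outside $B(x,s)$ and has $|\nabla\varphi|\le2/s$. For $\rho s^2\le1$ this gives
$$
v(s)\ge c\,v(s/2)^{\frac n{n+1}},\qquad c=\frac{\lambda(M)}{4^n(4p+1)} .
$$
So $v(s/2)\ge c^{n+1}$ implies $v(s)\ge c^{n+1}$. Since $\dim M=2n+1$, we have $v(s)\to\infty$ as $s\to0$. Induction on the number of doublings proves the lemma with $c_0=c^{n+1}$.
\end{proof}

The opposite bound comes from the Riccati equation.

\begin{lem}\label{upper}
Suppose that $\rho\ge0$ is constant and $E\in L^{n+1}$. Let $K\ne M$ be a compact submanifold without boundary, invariant under the Reeb flow, and put
$$
r=\mathrm{dist}(K,\cdot),\qquad a=\frac{\sqrt\rho}{n+1},\qquad h=a+\frac1r .
$$
Then $\int_{\{r>\delta\}}h^{2n+2}<\infty$ for some $\delta>0$.
\end{lem}

\begin{proof}
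We use polar coordinates around $K$ (cf.\ \cite{HK}). For a unit normal vector $\xi$ of $K$, let $\ell(\xi)\in(0,\infty]$ be its cut distance. By compactness, $\ell\ge2\delta$ for some $\delta>0$. The points $\exp(t\xi)$ with $0<t<\ell(\xi)$ fill $M$ up to a null set. At these points $r=t$ is smooth and the measure is $\A(t,\xi)\,dt\,d\xi$. Writing $m=\triangle r$ and $'=\partial_t$, we have
$$
\A'=m\A,\qquad m'+|D^2r|^2+Ric^\theta(\nabla r,\nabla r)=0 .
$$
Since $K$ is invariant, $Tr=0$. Thus $\nabla r$ is horizontal and $D^2r(X,T)=-\la\nabla r,J_bX\ra$. In particular $D^2r(T,T)=0$, the mixed entries contribute $2$ to $|D^2r|^2$, and $m$ is the trace of the horizontal $2n\times2n$ block. Hence $|D^2r|^2\ge\frac{m^2}{2n}+2$. The $2$ cancels the one in \eqref{ric}, leaving
\begin{equation}\label{riccati}
m'\le-\frac{m^2}{2n}-\frac\rho n+|E| .
\end{equation}

Let $w=\max(m+a,0)$, so that $w^{2n+1}$ is $C^1$ in $t$. Where $w>0$, we have $m=w-a$, and therefore
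$$
-\frac{m^2}{2n}+am\le-\frac{w^2}{2n}+\frac{\sqrt\rho\,w}{n}\le-\frac{w^2}{4n}+\frac\rho n .
$$
Together with \eqref{riccati} this gives $(2n+1)m'+mw\le(2n+1)|E|-\frac{w^2}{4n}$. Multiplying by $w^{2n}\A$ and using Young's inequality, we obtain
\begin{equation}\label{first}
(w^{2n+1}\A)'\le\Big(c_1|E|^{n+1}-\frac1{8n}w^{2n+2}\Big)\A ,
\end{equation}
with $c_1=c_1(n)>0$. This is also true where $w=0$. On the other hand, $m\le w-a$ and $ah+t^{-2}\ge h^2/2$. So, again by Young's inequality,
\begin{align}
(h^{2n+1}\A)'&=h^{2n}\Big(hm-\frac{2n+1}{t^2}\Big)\A\le h^{2n}\Big(hw-\frac{h^2}2\Big)\A\nonumber\\
&\le\Big(c_2w^{2n+2}-\frac14h^{2n+2}\Big)\A ,\label{second}
\end{align}
with $c_2=c_2(n)>0$. By \eqref{first} and \eqref{second}, the nonnegative function $F=(h^{2n+1}+8nc_2w^{2n+1})\A$ satisfies
$$
F'+\frac14h^{2n+2}\A\le8nc_1c_2|E|^{n+1}\A .
$$
Integrating over $\delta<t<\ell(\xi)$ and then over $\xi$, we find
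$$
\frac14\int_{\{r>\delta\}}h^{2n+2}\le\int F(\delta,\xi)\,d\xi+8nc_1c_2\int_M|E|^{n+1}.
$$
The right side is finite, because $F(\delta,\cdot)$ is continuous on the compact unit normal bundle of $K$.
\end{proof}

\begin{prp}\label{orbit}
Suppose that $M$ is noncompact, $\rho\ge0$ is constant, $\lambda(M)>0$ and $E\in L^{n+1}$. Then every Reeb orbit is unbounded.
\end{prp}

\begin{proof}
Assume that the orbit of $x_0$ is bounded. The isometry group of $M$ is a Lie group acting properly (cf.\ \cite{KN}), so the closure $G$ of $\{\phi_t\}$ in it is compact. Then $K=Gx_0$ is a compact invariant submanifold, and Lemma \ref{upper} applies.

For $x\notin K$ let $s=1/((n+1)h(x))$. Then $\rho s^2\le1$ and $s\le r(x)/2$. On $B(x,s)$ we thus have $r(x)/2\le r\le2r(x)$ and $h\ge h(x)/2$. By Lemma \ref{lower},
$$
\int_{\{r\ge r(x)/2\}}h^{2n+2}\ge c_0\Big(\frac{s\,h(x)}2\Big)^{2n+2}=\frac{c_0}{(2n+2)^{2n+2}} .
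$$
As $M$ is noncompact, we may let $r(x)\to\infty$. The left side then tends to zero by Lemma \ref{upper}, a contradiction.
\end{proof}

\section{Rigidity Theorems under finiteness conditions}\label{s4}

We can now prove the main theorem, without its pinching and growth conditions.

\begin{thm}\label{main}
Let $(M,HM,J_b,\theta)$ be a complete noncompact Sasakian manifold of dimension $2n+1\ge5$ with constant $\rho\ge0$ and $\lambda(M)>0$. Assume that $\|E\|_{L^{n+1}}<\infty$.
\begin{enumerate}[(i)]
\item Then $E=0$ and $\rho=0$.
\item If moreover $\int_M|C|^q<\infty$ for some $0<q<\infty$, then the Webster curvature vanishes. If $M$ is also simply connected, it is D-homothetic to the Heisenberg group.
\end{enumerate}
\end{thm}

\begin{proof}
All Reeb orbits are unbounded by Proposition \ref{orbit}. Lemma \ref{inv} applied to $|E|$ gives $E=0$, and then $\rho>0$ is excluded by Lemma \ref{myers}. Part (ii) follows from Lemma \ref{inv} applied to $|C|$, together with \eqref{dec} and Lemma \ref{tanno}.
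\end{proof}

The hypotheses of Theorems 4.5, 4.6, 4.9, 5.3 and 5.4 of \cite{DLR} all imply that $\|E\|_{L^{n+1}}$ and $\|C\|_{L^{n+1}}$ are finite. Hence the first three are contained in (i) and the last two in (ii).

\begin{rmk}
The assumption $\lambda(M)>0$ cannot be dropped. The Burns metric on the blow-up of $\mathbb C^2$ at a point is K\"ahler and scalar-flat but not Ricci-flat, and its curvature decays like $|z|^{-4}$ (cf.\ \cite{Le}). After scaling, its K\"ahler class is integral. The associated circle bundle is a complete Sasakian manifold with $\rho=0$ and $0<\|E\|_{L^3}<\infty$.
\end{rmk}

\section{Rigidity Theorems under pinching conditions}\label{s5}

For completeness we prove the remaining pinching theorems of \cite{DLR}, following the scheme of that paper. Let $\rho$ be constant. We treat two cases together:
\begin{enumerate}[(I)]
\item $S=E$, \ $k=1$, \ $b=\sqrt{\frac{2n^2+4n+3}{(n+1)(n+2)}}\,\big(|E|+\frac1{\sqrt2}|C|\big)$;
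\item $E=0$, \ $S=C$, \ $k=2$, \ $b=\frac{3(n^2-2)}{n\sqrt{n^2-1}}\,|C|$.
\end{enumerate}
Set $N=n+k-1$, $\kappa=k/N$ and $\omega=\frac{2N}{n(n+1)}$. Let $|\cdot|_0^2$ denote the sum of the squared moduli of the components, and put $\psi=|S|_0$.

On Reeb-invariant horizontal tensors, Tanaka-Webster derivatives are those of the local K\"ahler quotients by the flow. So the K\"ahler Bianchi and Ricci identities hold. The former says that $S_{,\gamma}$ is symmetric in all its unbarred indices, including $\gamma$. Since $S$ is traceless and Hermitian, it is then divergence free. The latter reads
$$
s_{\alpha,\mu\bn}-s_{\alpha,\bn\mu}=R_{\alpha\bt\mu\bn}s_\tau,\qquad s_{\bb,\mu\bn}-s_{\bb,\bn\mu}=-R_{\tau\bb\mu\bn}s_{\bt}.
$$

One argument gives both Kato inequalities of \cite{DLR}, the second of which is taken there from \cite{BKN}. It is an instance of the conformal weight method of \cite{CGH} (cf.\ \cite{Ho} for the unitary group).

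\begin{lem}\label{kato}
Where $\psi>0$, we have $2\sum_\gamma|S_{,\gamma}|_0^2\ge(1+\kappa)|\nabla_b\psi|^2$.
\end{lem}

\begin{proof}
At a given point, choose the frame so that $\psi_\gamma=0$ for $\gamma>1$. Regard $S$ and $B_\gamma=S_{,\gamma}$ as elements of the space $\mathcal H$ of harmonic polynomials of bidegree $(k,k)$ on $\mathbb C^n$. The polynomial $S$ is real. We use the inner product on polynomials for which $z_\alpha,\bar z_\alpha$ are adjoint to $\partial_\alpha,\bar\partial_\alpha$, scaled to agree with $|\cdot|_0$ on $\mathcal H$.

The operators $L_{\alpha\beta}=z_\alpha\partial_\beta-\bar z_\beta\bar\partial_\alpha$ preserve $\mathcal H$, and $L_{\alpha\beta}^*=L_{\beta\alpha}$. Hence
$$
(\Omega W)_\beta=\sum_\alpha L_{\alpha\beta}W_\alpha=\sum_\alpha z_\alpha\partial_\beta W_\alpha-\bar z_\beta\,\mathrm{div}\,W,\qquad\mathrm{div}\,W=\sum_\alpha\bar\partial_\alpha W_\alpha,
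$$
defines a self-adjoint operator on $\mathcal H^n$. Harmonicity and Euler's identity give $\mathrm{div}\,\Omega W=-N\,\mathrm{div}\,W$. An eigenvector $W$ with eigenvalue other than $-N$ therefore has $\mathrm{div}\,W=0$, and
$$
\la\Omega W,W\ra=\sum\la\partial_\beta W_\alpha,\partial_\alpha W_\beta\ra\ge-\sum|\partial_\beta W_\alpha|^2=-k|W|^2 .
$$
Thus $\Omega+N\ge0$.

The Bianchi identity gives $\partial_\beta B_\alpha=\partial_\alpha B_\beta$ and $\mathrm{div}\,B=0$, so $\Omega B=kB$. For $W=(S,0,\dots,0)$ we have $\la\Omega W,W\ra=|\partial_1S|^2-|\bar\partial_1S|^2=0$, because $S$ is real. The Cauchy-Schwarz inequality for the form $\Omega+N$ now yields
$$
(N+k)^2|\la B_1,S\ra|^2\le(N+k)|B|^2\cdot N\psi^2 .
$$
It remains to note that $\la B_1,S\ra=\psi\psi_1$ and $|\nabla_b\psi|^2=2|\psi_1|^2$.
\end{proof}

\begin{lem}\label{boch}
Almost everywhere on $M$,
\begin{equation}\label{ineq}
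\tfrac12\triangle_b\psi^2\ge(1+\kappa)|\nabla_b\psi|^2+(\omega\rho-b)\psi^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $\frac12\triangle_b\psi^2=2\sum|S_{,\gamma}|_0^2+2Q$, where $Q=\mathrm{Re}\la S_{,\gamma\bg},S\ra$. The function $\psi$ is locally Lipschitz, and its gradient vanishes almost everywhere on $\{\psi=0\}$. By Lemma \ref{kato}, it suffices to show that $2Q\ge(\omega\rho-b)\psi^2$.

(I) Here $E_{\alpha\bb,\gamma\bg}=E_{\gamma\bb,\alpha\bg}=R_{\alpha\bt}E_{\tau\bb}-R_{\tau\bb\alpha\bg}E_{\gamma\bt}$. Diagonalize $E$, with eigenvalues $e_\alpha$, and let $c_{\alpha\gamma}=C_{\alpha\ba\gamma\bg}$ (no summation). By \eqref{dec},
$$
Q=\frac\rho{n+1}\psi^2+\frac n{n+2}\sum e_\alpha^3-\sum c_{\alpha\gamma}e_\alpha e_\gamma .
$$
Put $X=\sum c_{\alpha\alpha}^2$ and $Y=\sum_{\alpha\ne\gamma}c_{\alpha\gamma}^2$. The rows of $(c_{\alpha\gamma})$ sum to zero, so $X\le(n-1)Y$. Also $|C|_0^2\ge X+2Y$, since $c_{\alpha\gamma}=C_{\gamma\ba\alpha\bg}$. Hence $X+Y\le\frac n{n+1}|C|_0^2$. The claim follows from $|\sum e_\alpha^3|\le\psi^3$, the Cauchy-Schwarz inequality and
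\begin{equation}\label{b}
b\ge2\sqrt{\tfrac n{n+1}}\,\big(|E|_0+|C|_0\big),
\end{equation}
which holds because $2n^2+4n+3>2n(n+2)$.

(II) In the same way,
$$
C_{\alpha\bb\mu\bn,\gamma\bg}=\frac\rho nC_{\alpha\bb\mu\bn}+R_{\mu\bt\alpha\bg}C_{\gamma\bb\tau\bn}-R_{\tau\bb\alpha\bg}C_{\gamma\bt\mu\bn}-R_{\tau\bn\alpha\bg}C_{\gamma\bb\mu\bt}.
$$
The scalar part of \eqref{dec} enters the last three terms with weights $2,-1,-1$, and so cancels. Thus $Q=\frac\rho n\psi^2+\mathrm{tr}\,U^3-2\,\mathrm{tr}\,V^3$, where $U_{\alpha\mu,\beta\nu}=V_{\alpha\beta,\nu\mu}=C_{\alpha\bb\mu\bn}$. Both are traceless Hermitian matrices of order $n^2$ and norm $\psi=|C|/2$. The claim follows, as in \cite{DLR}, from Okumura's inequality \cite{Ok}: if $j$ real numbers $x_i$ have sum zero, then $|\sum x_i^3|\le\frac{j-2}{\sqrt{j(j-1)}}(\sum x_i^2)^{3/2}$.
\end{proof}

\begin{thm}\label{rest}
Let $M$ be a complete Sasakian manifold with constant $\rho$, and put $A_\sigma=\frac{2n(\sigma-1+\kappa)}{(n+1)\sigma^2}$. In both cases (I) and (II), each of the following conditions implies $S=0$.
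\begin{enumerate}[(a)]
\item $\lambda(M)>0$, and there are $\sigma\ge2$ and $\Lambda<A_\sigma$ such that
$$
\int_{B(x_0,s)}|S|^\sigma=o(s^2)\ \text{ as }s\to\infty,\qquad(\omega-\Lambda)\rho\ge0,\qquad\|b\|_{L^{n+1}}<\Lambda\,\lambda(M).
$$
\item $\rho>0$ and $\sup_Mb<\omega\rho$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $\varphi$ equal $1$ on $B(x_0,s)$ and vanish outside $B(x_0,2s)$, with $|\nabla\varphi|\le1/s$. Multiply \eqref{ineq} by $\varphi^2(\psi+\epsilon)^{\sigma-2}$, integrate by parts and let $\epsilon\to0$. With $u=\psi^{\sigma/2}$, the result is
$$
pA_\sigma\int\varphi^2|\nabla_bu|^2+\frac4\sigma\int\varphi u\la\nabla_b\varphi,\nabla_bu\ra+\omega\rho\int\varphi^2u^2\le\int b\,\varphi^2u^2 .
$$
Since $0<\Lambda<A_\sigma$ and $\Lambda\rho\le\omega\rho$, Young's inequality gives a constant $c$, independent of $s$, with
$$
\Lambda\int\big(p|\nabla_b(\varphi u)|^2+\rho\,\varphi^2u^2\big)\le\int b\,\varphi^2u^2+c\int u^2|\nabla_b\varphi|^2 .
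$$
By \eqref{sob} and H\"older's inequality,
$$
\big(\Lambda\lambda(M)-\|b\|_{L^{n+1}}\big)\|\varphi u\|_{L^p}^2\le\frac c{s^2}\int_{B(x_0,2s)}\psi^\sigma .
$$
Letting $s\to\infty$, we get $u=0$.

(b) We have $|E|_0\le\rho/\sqrt{n(n+1)}<\rho/n$, by \eqref{b} in case (I) and trivially in case (II). So $M$ is compact by Lemma \ref{myers}, and integrating \eqref{ineq} gives $\psi=0$.
\end{proof}

The remaining statements of \cite{DLR} are read off as follows.
\begin{itemize}
\item Theorems 4.7 and 5.5 ($\rho<0$) assume $\|b\|_{L^{n+1}}<A_\sigma\lambda(M)$, with $2\le\sigma<n-1$ and $2\le\sigma<\frac{n(n-1)}{n+1}$ respectively. In these ranges $A_\sigma>\omega$, so (a) holds with $\Lambda$ close to $A_\sigma$.
\item Corollary 4.10 is (a) in case (I) with $\sigma=n+1$, for which $A_\sigma<\omega$.
\item Theorem 5.6 is (a) in case (II) with $\sigma=2$ and $M$ compact. Its hypothesis is $\|b\|_{L^{n+1}}<\min(A_2,\omega)\lambda(M)$.
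\item Theorems 4.11 and 5.8 are the two cases of (b).
\end{itemize}
Once $E=0$ and $\rho>0$, compactness follows from Lemma \ref{myers}. The real first Chern class of $HM$ then vanishes, since the Ricci form is a constant multiple of $d\theta$. The identification with the sphere is Lemma \ref{tanno}, and Corollaries 5.7 and 5.9 of \cite{DLR} follow by applying (I) and then (II). We do not discuss their Theorem 4.13, an earlier result of X. Zhang which involves no pinching of $E$ or $C$.

\end{document}
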